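\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\convp}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\op}{o_{\pr}}

\begin{document}

\title[Persistence and fluctuations for percolation]{Persistence and fluctuations for subcritical and\\ critical percolation on evolving networks}
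\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the percolation threshold $\pi_c$ of a growing network, the largest components have polynomial size. For uniform attachment with two edges per vertex and $\pi<\pi_c$, Banerjee, Bhamidi, van der Hofstad and Ray proved that these sizes, divided by an explicit power $n^{\alpha(\pi)}$, have positive almost sure limits, and that the maximal component is persistent in a weak sense.

We determine the asymptotics of the large components to second order, for all $\pi\in(0,\pi_c]$, in uniform and affine preferential attachment with any fixed out-degree $m\ge2$ and a positive threshold. Almost sure convergence continues to hold at $\pi_c$, on the scale $\sqrt n/\log n$, and for every $k$ the identity of the $k$th largest component changes only finitely often. The fluctuations around the limits have a phase transition of their own. They are conditionally Gaussian for $\alpha\le1/3$ and conditionally stable of index $(1-\alpha)/\alpha$ for $1/3<\alpha<1/2$. At $\pi_c$ they are $1$-stable, after a relative correction $2\log\log n/\log n$ which is the same in all these models. The proofs follow the empirical Laplace transform of the component weights along its random characteristics.
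\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The components of a percolated growing network form a coagulation process with immigration. Each arriving vertex either starts a component, joins one, or glues several together. Old components have had more time to grow, and large components are hit more often. As a result, the subcritical phase looks nothing like that of the Erd\H os--R\'enyi graph, whose largest component is logarithmic. Here the largest component grows like a power of the number of vertices, and the exponent varies with the percolation parameter \cite{DMS,KKKR}.

Banerjee, Bhamidi, van der Hofstad and Ray \cite[Theorem 1.1]{BBHR} made this precise for uniform attachment with $m=2$ edges per vertex. For $\pi<\pi_c$, they showed that the size of the component of a fixed vertex and the maximal component size, divided by $n^{\alpha(\pi)}$, converge almost surely to positive limits. They also proved \emph{weak persistence}: with probability at least $1-\eps$, the maximal component eventually contains one of the first $K(\eps)$ vertices. This leaves three questions. How far are the sizes from their limits? What happens at $\pi_c$? Does a single component eventually stay in the lead? We answer all three, for every fixed out-degree model in the framework of \cite{BBHR} that has a subcritical phase.

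\subsection{Evolving network models}
Fix $m\ge2$ and $f(k)=ak+\delta$, where $a\ge0$ and $\delta>0$. The graph $G_1$ consists of vertex $1$ with $m$ loops. Given $G_n$, vertex $n+1$ sends $m$ edges to $[n]=\{1,\dots,n\}$. Their endpoints are independent, and equal $v$ with probability proportional to $f(\deg(v,n))$. The case $a=0$ is uniform attachment. Each edge is retained at birth with probability $\pi$, independently of everything else, and $G_n^\pi$ is the graph of retained edges on $[n]$. We write $\cC_i(n)$ for the component of $i$ in $G_n^\pi$ and $\cC_{(k)}(n)$ for the $k$th largest component. The components of $\bigcup_nG_n^\pi$ are called \emph{clusters}.

The model depends on $f$ only through
\[
\gamma=\frac{ma}{2ma+\delta}\in[0,\tfrac12),\qquad\text{and we put}\qquad \eta=\gamma/m.
\]
Give vertex $v$ the \emph{weight} $f(\deg(v,n))/(2ma+\delta)$ at time $n$, where the degree is that in $G_n$. A vertex is born with weight $1-\gamma$ and gains $\eta$ for each edge it receives, so the total weight is $n$. The weight of a component $\cC$ is denoted by $x(\cC)$. It satisfies $x(\cC)\ge|\cC|/2$, and $x(\cC)=|\cC|$ for uniform attachment.

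\subsection{Main results}
Let
\[
\pi_c=\frac{1-2\gamma}{2\big(m(1-\gamma)+\sqrt{m(m-1)(1-\gamma)(1-\gamma+\eta)}\big)}.
\]
This is the threshold for a giant component found in \cite{BR} for uniform attachment, and in \cite{HHR} for the standard sequential versions of preferential attachment. We use only the formula. For $0<\pi\le\pi_c$, put $b=m(m-1)\pi^2$ and
\begin{equation}\label{alpha}
\alpha=\tfrac12-\lambda,\qquad
\lambda=\sqrt{\big(\tfrac12-\gamma-m\pi(1-\gamma)\big)^2-b(1-\gamma)(1-\gamma+\eta)}.
\end{equation}
Then $\alpha=1/2$ exactly when $\pi=\pi_c$. For $\gamma=0$ and $m=2$, this is the exponent $\frac12(1-\sqrt{8\pi^2-8\pi+1})$ of \cite{BBHR}. Define the scales
\[
\ell_n=\tilde\ell_n=n^\alpha\quad\text{if }\pi<\pi_c,\qquad\quad
\ell_n=\frac{\sqrt n}{\log n},\quad\tilde\ell_n=\frac{\sqrt n}{\log n-2\log\log n}\quad\text{if }\pi=\pi_c.
\]

\begin{theorem}[Almost sure limits and strong persistence]\label{thm:first}
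Let $m\ge2$, $\gamma\in[0,1/2)$ and $0<\pi\le\pi_c$. Almost surely, the following hold.
\begin{enumerate}[\upshape(a)]
\item For every $i$, $|\cC_i(n)|/\ell_n\to\zeta_i\in(0,\infty)$. Moreover, $\zeta_i=\zeta_j$ if and only if $i$ and $j$ lie in the same cluster.
\item There are infinitely many clusters, and their oldest vertices can be listed as $v_1,v_2,\dots$ so that $\zeta_{v_1}>\zeta_{v_2}>\cdots$ and $\zeta_{v_k}\to0$. For every $k$,
\[
\cC_{(k)}(n)=\cC_{v_k}(n)\qquad\text{for all large }n.
\]
In particular, $|\cC_{(1)}(n)|/\ell_n\to\max_i\zeta_i$.
\end{enumerate}
\end{theorem}

Our principal result identifies the error in this convergence. Put $\beta=(1-\alpha)/\alpha$. The rate $d_n$ and the form of the Laplace exponent $\psi$ are as follows:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\text{regime}&d_n&\psi(\theta)&\text{L\'evy process}\\\hline
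\alpha<1/3&n^{\alpha/2}&\sigma^2\theta^2/2,\ \ \sigma>0&\text{Brownian motion}\\
\alpha=1/3&n^{1/6}/\sqrt{\log n}&\sigma^2\theta^2/2,\ \ \sigma>0&\text{Brownian motion}\\
1/3<\alpha<1/2&n^{\alpha-\alpha/\beta}&c\,\theta^\beta,\ \ c>0&\beta\text{-stable, positive jumps}\\
\alpha=1/2&\log n&2\theta\log\theta+c\,\theta,\ \ c\in\mathbb R&1\text{-stable, positive jumps}
\end{array}
\end{equation}

\begin{theorem}[Fluctuations of fixed-vertex and maximal components]\label{thm:fluct}
Let $m\ge2$, $\gamma\in[0,1/2)$ and $0<\pi\le\pi_c$. There is a function $\psi$ as in \eqref{table}, depending only on $m,\gamma,\pi$, for which the following holds. Let $L_1,L_2,\dots$ be independent L\'evy processes, independent of the network, with $\E\,\e^{-\theta L_j(t)}=\e^{t\psi(\theta)}$ for $\theta>0$.
\begin{enumerate}[\upshape(a)]
\item Let $\cI$ be a finite set of vertices, and let $B$ be an event of positive probability on which they lie in distinct clusters. Under $\pr(\cdot\mid B)$,
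\[
\Big(\zeta_i,\ d_n\Big(\zeta_i-\frac{|\cC_i(n)|}{\tilde\ell_n}\Big)\Big)_{i\in\cI}\convd\big(\zeta_i,L_i(\zeta_i)\big)_{i\in\cI}.
\]
\item For every $k\ge1$,
\[
\Big(\zeta_{v_j},\ d_n\Big(\zeta_{v_j}-\frac{|\cC_{(j)}(n)|}{\tilde\ell_n}\Big)\Big)_{j\le k}\convd\big(\zeta_{v_j},L_j(\zeta_{v_j})\big)_{j\le k}.
\]
\end{enumerate}
\end{theorem}

\begin{rem}[A second phase transition]
In the model of \cite{BBHR}, the Gaussian regime ends at $\pi=(3-\sqrt5)/6\approx0.1273$, while $\pi_c\approx0.1464$. As $\pi$ moves from the first value to the second, the stable index decreases from $2$ to $1$.
\end{rem}

\begin{rem}[Universality at the critical point]
At $\pi_c$, the L\'evy measure of $L_j$ is $2x^{-2}\,dx$ on $(0,\infty)$, whatever $m$ and $\gamma$ are. In all these models,
\[
|\cC_{(1)}(n)|=\Big(\max_i\zeta_i\Big)\frac{\sqrt n}{\log n}\Big(1+\frac{2\log\log n+O_{\pr}(1)}{\log n}\Big).
\]
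\end{rem}

Both theorems rely on the \emph{susceptibility} $s_n=n^{-1}\sum_{\cC}x(\cC)^2$, where the sum is over the components of $G_n^\pi$. Put
\[
\kappa=\gamma+m\pi(1-\gamma)+b\eta,\qquad s_*=(\alpha-\kappa)/b.
\]
The next result extends \cite[Theorem 1.2]{BBHR}.

\begin{theorem}[Susceptibility up to the critical point]\label{thm:susc}
For $0<\pi\le\pi_c$, almost surely,
\[
s_n=s_*-\frac{\ind\{\pi=\pi_c\}}{b\log n}+O\big((\log n)^{-1.8}\big).
\]
\end{theorem}

\subsection{Contributions of this paper}
\begin{enumerate}[\upshape(a)]
\item \textbf{Second-order asymptotics.} Theorem \ref{thm:fluct} gives the exact rate in \cite[Theorem 1.1]{BBHR} and the limit law of the error. We know of no earlier result on these fluctuations for $m\ge2$.
\item \textbf{The critical point.} The argument of \cite{BBHR} needs $\alpha<1/2$ and an attracting fixed point for the susceptibility. Both fail at $\pi_c$. Our a priori bounds treat all of $(0,\pi_c]$ at once. They use neither local limits nor path counting, and this allows us to include preferential attachment.
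\item \textbf{Strong persistence.} Weak persistence allows two early components to exchange the lead infinitely often. Theorem \ref{thm:first} excludes this at every rank.
\end{enumerate}

\subsection{Proof outline}
\subsubsection*{The susceptibility}
In logarithmic time, a component grows at rate about $A_n=\kappa+bs_n$, and $u_n=\frac12-A_n$ is a noisy solution of $u'=\lambda^2-u^2$. When $\lambda=0$, a solution that becomes negative explodes. To rule this out, we first disregard all components that meet $[N]$. The remaining system starts with $u>0$ and has little noise when $N$ is large, so it keeps $u>0$. This in turn forces the disregarded components to have total weight $o(\sqrt{n/\log n})$.

\subsubsection*{Random characteristics}
We construct a predictable sequence $q_n$, started from $q_N=1$, which makes $\exp(-q_nx(\cC_i(n)))$ almost a martingale. Together with the empirical Laplace transform of the weights at $q_n$, it follows a planar differential equation with a stable node. The eigenvalues are $-\alpha$ and $-(1-\alpha)$. So the first correction to $q_n\asymp n^{-\alpha}$ has order $n^{-2\alpha}$ or $n^{-(1-\alpha)}$, whichever is larger. There is a resonance at $\alpha=1/3$ and a Jordan block at $\alpha=1/2$. These are the four lines of \eqref{table}.

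\subsubsection*{Fluctuations and persistence}
Tuning $N$ as a function of $n$ turns the martingale into a formula for the Laplace transform of the fluctuations. Distinct components have asymptotically independent fluctuations with continuous laws, so their limits cannot coincide.

\subsubsection*{Organization of this paper}
Section \ref{sec:step} contains one-step estimates, and Section \ref{sec:susc} proves Theorem \ref{thm:susc}. Section \ref{sec:weights} shows that the rescaled weights converge. We analyse the characteristics in Section \ref{sec:char} and apply them in Section \ref{sec:fluct}. Section \ref{sec:sizes} passes from weights to sizes and proves Theorems \ref{thm:first} and \ref{thm:fluct}.

\subsection{Discussion}
\subsubsection*{Related literature}
\begin{enumerate}[\upshape(a)]
\item \textbf{The subcritical regime.} From \cite{BBHR} we take the quadratic recursion for the susceptibility, the supermartingale for a fixed component, the use of high powers to control late components, and the suggestion to track weights. That paper announces work in progress on the extension of its subcritical results to general $m$ and to preferential attachment. M\"orters and Schleicher \cite{MS} found the growth exponent for graphs of preferential attachment type with independent edges. Bhamidi and Sakanaveeti \cite{BS} describe the largest subcritical components of a random recursive tree with Erd\H os--R\'enyi shortcuts.
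\item \textbf{The critical regime.} For growing graphs with independent edges, Jorritsma, Maillard and M\"orters \cite{JMM} proved that the largest component size divided by $\sqrt n/\log n$ is tight on $(0,\infty)$, throughout a window of width $(\log n)^{-2}$. They expect the same of degree-driven models. Theorem \ref{thm:first} confirms this order at the critical point of our models, with an almost sure limit.
\item \textbf{Methods and analogues.} Differential equations for the generating function of the component sizes go back to \cite{CHKNS,DMS,KKKR}. Our exponential martingale is modelled on that of Heyde \cite{H70} for Galton--Watson processes, and its use in Section \ref{sec:fluct} is a Laplace version of the conditioning principle \cite{Jak}. Gaussian and stable fluctuations of branching martingales appear in \cite{H71,IKM}. Fluctuations that are $1$-stable, with a logarithmic shift, occur for supercritical percolation on recursive trees \cite{Ber} and for branching Brownian motion \cite{MP}.
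\end{enumerate}

\subsubsection*{What is not covered}
We do not treat the critical window, the Bernoulli model of \cite{BBHR}, or versions in which degrees are updated between the $m$ edges of a vertex. The constants $c$ in \eqref{table} come from a trajectory of an explicit differential equation, and we have no closed form for them.

\subsubsection*{Notation}
We write $(\cF_n)$ for the natural filtration, $\E_n=\E[\,\cdot\mid\cF_n]$, and $\Delta Y_n=Y_{n+1}-Y_n$. The constants $C,c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, are deterministic and do not depend on $n$ or $N$. The one exception is that $O(\cdot)$ may hide a random constant in an almost sure asymptotic statement.

\section{One-step dynamics of the component weights}\label{sec:step}
Put $F_0=(1-\gamma)^2+2m\pi\eta(1-\gamma)+b\eta^2+\gamma\eta$. Expanding \eqref{alpha} gives
\begin{equation}\label{alg}
\alpha(1-\alpha)=\kappa(1-\kappa)+bF_0.
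\end{equation}
The condition $\pi\le\pi_c$ reads $\frac12-\gamma-m\pi(1-\gamma)\ge\sqrt{b(1-\gamma)(1-\gamma+\eta)}$. It implies $m\pi<1/2$, so $b<1/4$. The square root then exceeds $b\eta$, so $\kappa<1/2$. By \eqref{alg}, $0<\kappa<\alpha$.

Fix a set $\cO\subseteq[n]$, which will be $\varnothing$, $[N]$ or a single vertex. Call a component \emph{old} if it meets $\cO$, and \emph{young} otherwise. Let $D_1,\dots,D_m$ be the components of $G_n^\pi$ hit by the edges of vertex $n+1$, and let $I_j$ indicate that edge $j$ is retained. Given $\cF_n$, these variables are independent, and $D_j=\cC$ with probability $x(\cC)/n$. Put $X_j=x(D_j)\ind\{D_j\text{ is young}\}$ and $\Sigma_n[h]=\sum_{\cC\text{ young}}h(x(\cC))$. Define
\begin{gather*}
M_p=\E_nX_1^p=\frac{\Sigma_n[x^{p+1}]}n,\qquad s_n=M_1,\qquad A_n=\kappa+bs_n,\qquad u_n=\tfrac12-A_n,\qquad S_n=\frac{1+M_2}{\sqrt n},\\
J_j=\eta+I_j\Big(1-\gamma+\sum_{l\ne j}I_l(X_l+\eta)\Big),\qquad\Gamma=\sum_{j\ne l}(1+X_j)(1+X_l),\\
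\cD h=h\Big(1-\gamma+\sum_jI_j(X_j+\eta)\Big)+\sum_j(1-I_j)h(X_j+\eta)-\sum_jh(X_j).
\end{gather*}
Given $\cF_n$, the variable $J_j$ is independent of $D_j$, and $m\E_nJ_j=A_n$. Outside this section we take $\cO=\varnothing$ unless we say otherwise.

Let $\Col$ be the event of a \emph{collision}, meaning that two edges hit the same young component. Off $\Col$, we have $\Delta\Sigma_n[x^p]\le\cD x^p$ for $p\ge1$. If also $\cO=\varnothing$, then $\Delta\Sigma_n[h]=\cD h$ for all $h$, and $J_j$ is the weight gained by the component hit by edge $j$. Each $X_j$ is zero or at least $1/2$, and $M_1M_p\le M_{p+1}$. Hence, for $p\ge2$,
\begin{equation}\label{coll}
\pr(\Col\mid\cF_n)\lesssim\frac{s_n}n,\qquad\E_n\Big[\Big(1+\sum_jX_j\Big)^p;\Col\Big]\lesssim\frac{M_{p+1}}n.
\end{equation}
Since $\Sigma_n[x^3]\le n^{3/2}S_n$, every young component has $x(\cC)^2\le nS_n^{2/3}$. Therefore
\begin{equation}\label{coll2}
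M_{p+1}/n\le S_n^{2/3}M_{p-1},\qquad M_3/n\le S_n^{4/3}.
\end{equation}
If $h(0)=h'(0)=0$ and $|h''|\le1$, then $|h(x+y)-h(x)-h(y)|\le xy$ and $|h(y)|\le y^2$. So for such $h$ and $\cO=\varnothing$, with or without a collision,
\begin{equation}\label{Gamma}
|\Delta\Sigma_n[h]|+|\cD h|\lesssim\Gamma.
\end{equation}
For every $\cO$, in the same way, $\Delta\Sigma_n[x^2]\le C\Gamma$ and $0\le\cD x^2\le C\Gamma$. Also $\E_n\Gamma^2\lesssim nS_n^2$. We call a sequence of $\cF_{n+1}$-measurable variables $\eps_n$ \emph{admissible} if
\[
|\E_n\eps_n|\lesssim S_n^{4/3}/n\qquad\text{and}\qquad\E_n\eps_n^2\lesssim S_n^2/n.
\]
Terms that are $O(n^{-2})$ are admissible, because $S_n\ge n^{-1/2}$.

\begin{lem}[One-step estimates]\label{lem:step}
For every $\cO$, the following hold.
\begin{enumerate}[\upshape(a)]
\item $\Delta u_n\ge(\lambda^2-u_n^2)/(n+1)+\eps_n$ with $\eps_n$ admissible. Equality holds if $\cO=\varnothing$.
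\item For real $p\ge3$,
\[
\E_n\Delta\Sigma_n[x^p]\le\big(pA_n+C_pS_n^{2/3}\big)\frac{\Sigma_n[x^p]}n+C_p
\begin{cases}(1+s_n)^3,&p=3,\\(1+M_{p-2})(1+M_2),&p>3.\end{cases}
\]
\item The total weight $W_n$ of the old components satisfies $\E_n\Delta W_n\le(A_n+Cs_n/n)W_n/n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expanding the squares gives $\E_n\cD x^2=F_0+2\kappa s_n+bs_n^2$. By \eqref{alg},
\begin{equation}\label{ricc}
b(\E_n\cD x^2-s_n)=A_n^2-A_n+\alpha(1-\alpha)=u_n^2-\lambda^2.
\end{equation}
Let $\Theta$ equal $\cD x^2$ off $\Col$ and $(\Delta\Sigma_n[x^2])_+$ on $\Col$. Then $0\le\Theta\lesssim\Gamma$ and $\Delta s_n\le(\Theta-s_n)/(n+1)$, with equality if $\cO=\varnothing$. Take $\eps_n=-b(\Theta-\E_n\cD x^2)/(n+1)$. This is admissible by \eqref{coll} and \eqref{coll2}.

(b) We have $\cD x^p\ge0$ and $\Delta\Sigma_n[x^p]\le C_p(1+\sum_jX_j)^p$. So collisions contribute at most $C_pS_n^{2/3}M_{p-1}$, and it remains to bound $\E_n\cD x^p$. For $p=3$, the difference $\cD x^3-3\sum_jX_j^2J_j$ is a polynomial of degree at most one in each $X_j$ and at most three in total. For $p>3$, apply Taylor's formula to each term $(X_j+\eta)^p-X_j^p$ with $I_j=0$. If some edge is retained, let $j$ be a retained edge with $X_j$ maximal. The first term of $\cD x^p$ is then $(X_j+J_j)^p$, where $J_j\lesssim1+X_j$. Expanding it and dropping the remaining negative terms, we obtain
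\[
\cD x^p\le p\sum_jX_j^{p-1}J_j+C_p\sum_{j\ne l}(1+X_j)^{p-2}(1+X_l)^2.
\]
In both cases, the claim follows on taking expectations.

(c) We have $\Delta W_n\le\sum_j\ind\{D_j\text{ is old}\}(J_j+\gamma\ind_{\Col})$. Take expectations, conditioning first on $D_j$.
\end{proof}

We also need three standard facts.

\begin{lem}[Convergence tools]\label{lem:tools}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $\chi_n\ge0$ be adapted and almost surely summable. A non-negative adapted sequence with $\E_nY_{n+1}\le(1+\chi_n)Y_n+\chi_n$ converges almost surely to a finite limit. If $(Y_n^N)_{n\ge N}$ are such sequences, with the same $\chi$, and $Y_N^N\convp0$, then $\sup_{n\ge N}Y_n^N\convp0$.
\item Let $\omega_n>0$ be deterministic and increasing, with $\sum_n(\omega_nS_n^{4/3}+\omega_n^2S_n^2)/n<\infty$ almost surely. If $(\eps_n)$ is admissible, then $\omega_n\sum_{k\ge n}\eps_k\to0$ almost surely. If $(\eps_n^N)_{n\ge N}$ are admissible with constants independent of $N$, then $\sup_{n\ge N}\omega_n|\sum_{k\ge n}\eps_k^N|\convp0$.
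\item Let real sequences satisfy $\Delta y_n=(p_n-c_ny_n)/(n+1)+\eps_n$, where $c_n$ is bounded, $\liminf c_n=c>0$ and $\sum\eps_n$ converges. If $c_n\to c$ and $p_n\to p$, then $y_n\to p/c$. If $p_n=0$ and $\sum_{k\ge n}\eps_k=O(1/\omega_n)$, where $\omega_n$ is a power of $\log n$ or $n^\mu$ with $\mu<c$, then $y_n=O(1/\omega_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (a) is the Robbins--Siegmund theorem \cite{RS}. For the second, fix $\epsilon\in(0,1)$ and stop before $\sum_{k\ge N}\chi_k$ exceeds $\epsilon$. The probability of ever stopping tends to zero. The stopped process $Y_n^N/\prod_{N\le k<n}(1+\chi_k)+\epsilon-\sum_{N\le k<n}\chi_k$ is a non-negative supermartingale started at $Y_N^N+\epsilon$. Apply the maximal inequality and let $\epsilon\to0$.

In (b), the conditional means of $\omega_k\eps_k$ are absolutely summable and the conditional variances are summable. So $\sum\omega_k\eps_k$ converges. Stopping as in (a) and using Doob's inequality gives $\sup_{l\ge N}|\sum_{k=N}^l\omega_k\eps_k^N|\convp0$. Both claims follow by Abel summation.

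In (c), put $\cE_n=\sum_{k\ge n}\eps_k$ and $\tilde y_n=y_n+\cE_n$. Then $\tilde y_{n+1}=(1-\frac{c_n}{n+1})\tilde y_n+\frac{p_n+c_n\cE_n}{n+1}$, and the claims follow by iteration.
\end{proof}

\section{Convergence of the susceptibility up to the critical point}\label{sec:susc}
The main step towards Theorem \ref{thm:susc} is the following estimate.

\begin{prop}[A priori bounds]\label{prop:apriori}
For $0<\pi\le\pi_c$, almost surely,
\[
\liminf_{n\to\infty}u_n\log n\ge0.9,\qquad S_n=O\big((\log n)^{-2.4}\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:susc} subject to Proposition \ref{prop:apriori}]
Let $\eps_n$ be as in Lemma \ref{lem:step}(a). By Lemma \ref{lem:tools}(b), $\cE_n=\sum_{k\ge n}\eps_k=O((\log n)^{-1.8})$ almost surely. If $\lambda>0$, apply Lemma \ref{lem:tools}(c) to $y_n=u_n-\lambda$ and $c_n=\lambda+u_n$. This gives $u_n=\lambda+O((\log n)^{-1.8})$. If $\lambda=0$, put $\tilde u_n=u_n+\cE_n$. Then $\Delta\tilde u_n=-u_n^2/(n+1)$, and so
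\[
\Delta\frac1{\tilde u_n}=\frac{u_n^2}{(n+1)\tilde u_n\tilde u_{n+1}}=\frac{1+O((\log n)^{-0.8})}n.
\]
Hence $1/\tilde u_n=\log n+O((\log n)^{0.2})$, and $u_n=1/\log n+O((\log n)^{-1.8})$. Finally, $u_n-\lambda=b(s_*-s_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Take $\cO=[N]$ with $N$ large, and mark the corresponding quantities with a circle. At time $N$ there are no young components, so $u_N^\circ=\frac12-\kappa>0$ and $S_N^\circ=N^{-1/2}$. For $n\ge N$, let
\[
t_n=\frac1{u_N^\circ}+\sum_{k=N+1}^n\frac1k,\qquad U_n=t_nu_n^\circ,\qquad Z_n=t_n^{5/2}S_n^\circ.
\]
Note that $U_N=1$ and $t_n/n\lesssim1/N$. Let $\varsigma$ be the first $n\ge N$ at which $U_n<0.9$ or $Z_n>N^{-1/4}$. For $n<\varsigma$ we have $0<u_n^\circ<1/2$, and in particular $s_n^\circ\le C$. We show that $\pr(\varsigma=\infty)\to1$ as $N\to\infty$.

For $n<\varsigma$, Lemma \ref{lem:step}(b) with $p=3$ gives
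\[
\E_nZ_{n+1}\le Z_n\Big[1+\frac1n\Big(\frac{2.5}{t_n}-3u_n^\circ+C(S_n^\circ)^{2/3}+\frac Cn\Big)\Big]+Ct_n^{5/2}n^{-3/2}.
\]
The expression in round brackets is at most $(-0.2+CN^{-1/6})/t_n$, which is negative for large $N$. Both $Z_N$ and the sum of the last terms over $n\ge N$ are $O(N^{-1/2})$. The maximal inequality for supermartingales yields $\pr(\sup_{n\le\varsigma}Z_n>N^{-1/4})\lesssim N^{-1/4}$.

By Lemma \ref{lem:step}(a),
\begin{equation}\label{U}
\Delta U_n\ge\frac{u_n^\circ(1-U_n)}{n+1}+\hat\eps_n,\qquad\hat\eps_n=t_{n+1}\eps_n^\circ-\frac{(u_n^\circ)^2}{(n+1)^2}.
\end{equation}
Since $S_n^\circ\le N^{-1/4}t_n^{-5/2}$ before $\varsigma$,
\[
\sum_{N\le n<\varsigma}|\E_n\hat\eps_n|\lesssim N^{-1/3},\qquad\sum_{N\le n<\varsigma}\E_n\hat\eps_n^2\lesssim N^{-1/2}.
\]
By Doob's inequality, with probability tending to one, the sum of $\hat\eps_n$ over every subinterval of $[N,\varsigma)$ is at most $0.04$ in modulus. On this event, take a finite $n\le\varsigma$ with $U_n<1$, and let $k<n$ be the last time with $U_k\ge1$. The drift term in \eqref{U} is at least $-t_k/k\ge-C/N$ at time $k$, and is non-negative at times $k+1,\dots,n-1$. Thus $U_n\ge0.96-C/N>0.9$. This proves that $\pr(\varsigma=\infty)\to1$.

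Let $W_n$ be the total weight of the old components. By Lemma \ref{lem:step}(c), for $n<\varsigma$, one step multiplies $t_n^{0.8}W_n/\sqrt n$ in conditional mean by at most $1+(0.8/t_n-u_n^\circ+C/n)/n\le1$. So this process, stopped at $\varsigma$, is a non-negative supermartingale. On $\{\varsigma=\infty\}$ we conclude that $W_n/\sqrt n=O((\log n)^{-0.8})$ almost surely. Since
\[
u_n\ge u_n^\circ-bW_n^2/n\qquad\text{and}\qquad S_n\le S_n^\circ+W_n^3/n^{3/2},
\]
both assertions hold almost surely on $\{\varsigma=\infty\}$. Now let $N\to\infty$.
\end{proof}

\section{Convergence of component weights and bounds on late components}\label{sec:weights}
Write $x_i(n)=x(\cC_i(n))$ and $\Pi_n=\prod_{k<n}(1+A_k/k)$. By Theorem \ref{thm:susc}, $\Pi_n/\ell_n$ converges almost surely to a limit in $(0,\infty)$.

\begin{prop}[Fixed components, moments and late components]\label{prop:weights}
\leavevmode
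\begin{enumerate}[\upshape(a)]
\item For every $i$, $x_i(n)/\ell_n$ converges almost surely to a finite limit $\xi_i$. Moreover, $\xi_N\convp0$ as $N\to\infty$.
\item If $\alpha>1/3$, then $M_2=O(\ell_n^3/n)$ almost surely. If $\alpha\le1/3$, then $M_{p-1}=O(n^{(p\alpha-1)_++\epsilon})$ almost surely, for all real $p\ge2$ and $\epsilon>0$.
\item Let $\delta_N$ be the supremum of $x(\cC)/\ell_n$ over all $n\ge N$ and all components $\cC$ of $G_n^\pi$ that are disjoint from $[N]$. Then $\delta_N\to0$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:step}(c) with $\cO=\{i\}$, Lemma \ref{lem:tools}(a) applies to $x_i(n)/\Pi_n$, with $\chi_n=Cs_n/n^2$ for all $i$. Since $\E_{N-1}x_N(N)\le1+ms_{N-1}$, we have $x_N(N)/\Pi_N\convp0$. Both claims follow.

(b) We combine Lemma \ref{lem:step}(b) with Lemma \ref{lem:tools}(a), using that $\sum_nS_n^{2/3}/n<\infty$ and $A_n\to\alpha$. For $p=3$, the last term in Lemma \ref{lem:step}(b) is almost surely bounded. So $\Sigma_n[x^3]/\Pi_n^3$ converges if $\alpha>1/3$, and $\Sigma_n[x^3]/n^{1+\epsilon}$ converges if $\alpha\le1/3$. In the latter case this proves the claim for $2\le p\le3$, and we continue by induction from $p-1$ to $p$. For $p>3$, the last term in Lemma \ref{lem:step}(b) is $O(n^{((p-1)\alpha-1)_++\epsilon})$. If $p\alpha>1$ and $\epsilon$ is small, this is summable after division by $\Pi_n^p$, and $\Sigma_n[x^p]/\Pi_n^p$ converges. If $p\alpha\le1$, then $\Sigma_n[x^p]/n^{1+2\epsilon}$ converges.

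(c) Take $p=3$ if $\alpha>1/3$, and any $p>1/\alpha$ otherwise. Let $Y_n^N$ be $\Sigma_n[x^p]/\Pi_n^p$, where the sum is computed with $\cO=[N]$. The quantities $A_n$, $S_n$ and $M_k$ for $\cO=[N]$ are at most those for $\cO=\varnothing$. So, by the estimates in (b), the sequences $Y^N$ satisfy the hypothesis of Lemma \ref{lem:tools}(a) with a common $\chi$. As $Y_N^N=0$, we get $\delta_N\convp0$. The convergence is almost sure because $\delta_N$ is non-increasing.
\end{proof}

For the rest of the paper, put $\omega_n=\omega(n)$, where
\begin{equation}\label{omega}
\omega(x)=\begin{cases}x^\mu&\text{if }\pi<\pi_c,\\(\log x)^{2.4}&\text{if }\pi=\pi_c,\end{cases}
\end{equation}
and, in the first case, $\mu$ is fixed with $\min(2\lambda,\alpha)<\mu<\min(3\lambda,\frac12)$. By Proposition \ref{prop:weights}(b), almost surely, $S_n=O(n^{-\min(3\lambda,1/2)+\epsilon})$ if $\pi<\pi_c$, and $S_n=O((\log n)^{-3})$ if $\pi=\pi_c$. Hence Lemma \ref{lem:tools}(b) applies with these weights.

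\section{Random characteristics of the empirical Laplace transform}\label{sec:char}
Let $g_n(q)=\E_n\e^{-qX_1}$, and define
\[
H(q,g)=\e^{-q(1-\gamma)}\big(1-\pi+\pi\e^{-q\eta}g\big)^m+m(1-\pi)\e^{-q\eta}g-mg,\qquad v(q,g)=-\partial_gH(q,g).
\]
By independence,
\begin{equation}\label{Hv}
\E_n\cD(\e^{-qx})=H(q,g_n(q)),\qquad v_n(q):=v(q,g_n(q))=m\E_n\big[1-\e^{-qJ_1}\big].
\end{equation}
The function $v_n$ is increasing and concave, with $v_n(0)=0$ and $v_n'(0)=A_n$. The \emph{characteristic started at $N$} is the sequence given by
\[
q_N=1,\qquad q_{n+1}=q_n-v_n(q_n)/n.
\]
Note that $q_{n+1}$ is $\cF_n$-measurable. We have $A_n\le\kappa+bn<n$, and $v_n(q)\ge m\pi(1-\e^{-q/2})\ge cq$ for $q\le1$. Therefore
\begin{equation}\label{qdecay}
0<q_n\le(N/n)^c.
\end{equation}
The goal of this section is the following proposition.

\begin{prop}[Asymptotics of the characteristics]\label{prop:char}
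\leavevmode
\begin{enumerate}[\upshape(a)]
\item With probability tending to one as $N\to\infty$, the limit $\cQ=\lim_kq_k\ell_k$ exists in $(0,\infty)$.
\item There is a deterministic function $\psi_0$, of the form given in \eqref{table}, with the following property. For every $\theta>0$ there are integers $N=N(n,\theta)$, with $N\to\infty$ and $N/n\to0$, such that the characteristic started at $N$ satisfies
\[
\sup_{k\ge n}\Big|\frac{q_k\ell_k}{d_n}-\theta\Big|\convp0,\qquad\cQ-q_n\tilde\ell_n\convp\psi_0(\theta).
\]
\end{enumerate}
\end{prop}

\subsection{A planar stochastic approximation}
Define
\[
\hat s_n(q)=\frac{1-g_n(q)}q,\qquad r_n=b\big(s_*-\hat s_n(q_n)\big).
\]
Since $0\le\hat s_n(q)\le s_n$,
\begin{equation}\label{rbound}
u_n-\lambda\le r_n\le bs_*.
\end{equation}

\begin{lem}[The starting point]\label{lem:start}
As $N\to\infty$, the initial value $r_N$ of the characteristic started at $N$ converges almost surely to a constant $r_*$.
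\end{lem}

\begin{proof}
All weights lie in the locally finite set $\{(1-\gamma)j+\eta k:j\ge1,k\ge0\}$. Let $y_n(x)$ be the number of components of weight $x$, divided by $n$. In one step this number changes by at most $m+1$. By \eqref{coll}, the mean change is $\E_n\cD\ind_{\{x\}}+O(s_n/n)$. The first term is the sum of $-m\pi xy_n(x)$ if $\eta=0$, or $-mxy_n(x)$ if $\eta>0$, and a polynomial in the variables $y_n(x')$ with $x'<x$. By induction on $x$ and Lemma \ref{lem:tools}(c), each $y_n(x)$ converges almost surely to a constant. Weights above $K$ contribute at most $\e^{-K}$ to $g_n(1)=\sum_xx\e^{-x}y_n(x)$. So $g_n(1)$ converges to a constant as well.
\end{proof}

For $q>0$ and $r\in\mathbb R$, put $g=1-s_*q+qr/b$ and
\[
f_1(q,r)=\alpha-\frac{v(q,g)}q,\qquad f_2(q,r)=-b\Big[\frac{g+\partial_qH(q,g)}q+\frac{(1-g)\,v(q,g)}{q^2}\Big].
\]
Both $v$ and $g+\partial_qH$ vanish at $(q,g)=(0,1)$. Hence $f_1$ and $f_2$ extend to analytic functions on $\mathbb R^2$.

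\begin{lem}[Evolution along a characteristic]\label{lem:evol}
On $\{u_n>0\}$,
\[
\Delta\log q_n=\frac{-\alpha+f_1(q_n,r_n)}n+O(n^{-2}),\qquad\Delta r_n=\frac{f_2(q_n,r_n)}n+\eps_n.
\]
Here $\eps_n$, set to zero on $\{u_n\le0\}$, is admissible with constants independent of $N$.
\end{lem}

\begin{proof}
On $\{u_n>0\}$ we have $s_n\le C$ and $0\le1-q_{n+1}/q_n\le1/(2n)$. The first identity follows. For the second, write $\hat s_n(q)=\Sigma_n[h_q]/n$, where $h_q(x)=x(1-\e^{-qx})/q$. We have $h_q(0)=h_q'(0)=0$ and $h_q''(x)=(2-qx)\e^{-qx}$. The latter function is bounded, and so are its first two derivatives in $\log q$. In particular, $q|\hat s_n'(q)|+q^2|\hat s_n''(q)|\lesssim s_n$. With $q=q_n$ and $\tilde h=h_{q_{n+1}}-h_q$,
\[
\hat s_{n+1}(q_{n+1})-\hat s_n(q)=\frac{\Delta\Sigma_n[h_q]-\hat s_n(q)}{n+1}+\big[\hat s_n(q_{n+1})-\hat s_n(q)\big]+\frac{\Delta\Sigma_n[\tilde h]-\Sigma_n[\tilde h]/n}{n+1}.
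\]
Since $|\tilde h''|\lesssim1/n$, the third term is $O(\Gamma/n^2)$ by \eqref{Gamma}, and is admissible. The second term is $-v_n(q)\hat s_n'(q)/n+O(n^{-2})$. In the first term, replacing $\Delta\Sigma_n[h_q]$ by $\E_n\cD h_q$ causes an admissible error, by \eqref{coll}--\eqref{Gamma}. Now differentiate \eqref{Hv} in $q$, and use $\cD x=1$ and $g_n'=-\hat s_n-q\hat s_n'$. This gives
\[
\E_n\cD h_q-\hat s_n=\frac{1+\partial_qH-v_ng_n'}q-\hat s_n=\frac{g_n+\partial_qH}q+\frac{v_n\hat s_n}q+v_n\hat s_n'=-\frac{f_2(q_n,r_n)}b+v_n\hat s_n'.
\]
The terms $v_n\hat s_n'$ cancel up to $O(n^{-2})$, and $f_2(q_n,r_n)$ is bounded by \eqref{rbound}. The claim follows.
\end{proof}

\begin{lem}[Expansion of the vector field]\label{lem:field}
There are constants $K_1,K_2>0$ such that, for $q\in[0,1]$ and bounded $r$,
\[
f_1=r+K_2q+O(q|r|+q^2),\qquad f_2=-2\lambda r-r^2+K_1q+O(q|r|+q^2).
\]
\end{lem}

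\begin{proof}
Put $R=qr/b=g-1+s_*q$. At $(q,g)=(0,1)$ we have $\partial_qv=\kappa$ and $\partial_gv=-b$. Therefore
\[
v=\alpha q-bR-K_2q^2+O(q^3+q|R|+R^2),
\]
where $K_2$ is the coefficient of $q^2$ in $m-v(-q,1+s_*q)$. All coefficients of this power series are positive. This proves the first expansion.

Let $\Psi=g+\partial_qH+s_*v$, so that $f_2=-b\Psi/q+rv/q$. At $(0,1)$ we have $\partial_g\Psi=1-\kappa-bs_*=1-\alpha$. On the line $R=0$ we have $\Psi=1-s_*q+\Phi'(q)$, where $\Phi(q)=H(q,1-s_*q)$. The first identity in \eqref{Hv} holds for any law of the $X_j$, and we apply it with $X_j\equiv s_*$. As $\partial_gH$ vanishes at $(0,1)$, this gives $\Phi(q)=\E\cD(\e^{-qx})+O(q^3)$. Hence $\Phi'(0)=-1$, and $\Phi''(0)=F_0+2\kappa s_*+bs_*^2=s_*$ by \eqref{alg}. Finally, $\Phi(-q)+m(1+s_*q)$ is a power series with positive coefficients, so $K_1:=-b\Phi'''(0)/2>0$. We conclude that
\[
b\Psi=(1-\alpha)qr-K_1q^2+O(q^3+q|R|+R^2).
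\]
Together with $v/q=\alpha-r+O(q)$, this proves the second expansion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:char}}
Let $\cE_n=\sum_{k\ge n}\eps_k$, with $\eps_k$ as in Lemma \ref{lem:evol}. By Lemma \ref{lem:tools}(b), $\sup_{n\ge N}\omega_n|\cE_n|\convp0$ as $N\to\infty$. All our claims concern convergence in probability, so we may pass to a subsequence along which this convergence is almost sure. We then argue pathwise. For large $N$ in the subsequence, $u_n>0$ and $|\cE_n|\le1/\omega_n$ for all $n\ge N$.

Use the time $\tau=\log(n/N)$. Let $\log q(\tau)$ and $y(\tau)$ be the piecewise linear interpolations of $\log q_n$ and $r_n+\cE_n$. Put $w(\tau)=1/\omega(N\e^\tau)$. We have $\partial_rf_2=O(\lambda+|r|+q)$ and $1/n\lesssim\omega_n^{-2}$. So Lemma \ref{lem:evol} gives, for almost every $\tau\ge0$,
\begin{equation}\label{ode}
q'/q=-\alpha+f_1(q,y)+O(w),\qquad y'=f_2(q,y)+O\big((\lambda+|y|+q)w+w^2\big).
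\end{equation}
By \eqref{qdecay} and \eqref{rbound}, $q\le\e^{-c\tau}$ and $-\lambda-Cw\le y\le C$. By Lemma \ref{lem:start} and Gronwall's inequality, $(q,y)$ converges locally uniformly as $N\to\infty$. The limit $(\bar q,\bar y)$ is the solution of \eqref{ode} with $w=0$ and initial value $(1,r_*)$, so it is deterministic. Moreover, $\bar y\ge0$, by \eqref{rbound} and because $u_n\to\lambda$.

Define
\[
Q=\e^{\alpha\tau}q,\qquad T=\e^{2\lambda\tau}Qy,
\]
and define $\bar Q,\bar T$ in the same way. By Lemma \ref{lem:field},
\begin{align}
Q'&=Q\big[y+K_2q+O(q|y|+q^2+w)\big],\label{Q}\\
T'&=\e^{2\lambda\tau}Q\big[K_1q+O(q|y|+q^2)+O\big((\lambda+|y|+q)w+w^2\big)\big].\label{T}
\end{align}
The function $\bar y$ is bounded and non-negative, and $\bar y'\le-\bar y^2+C\bar q$ with $\bar q$ integrable. Hence $\bar y(\tau)\to0$. By \eqref{T},
\begin{equation}\label{Tpos}
\bar T\ge0,\qquad\text{and}\qquad\bar T'(\tau)>0\ \text{ for large }\tau.
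\end{equation}

\subsubsection*{The case $\pi<\pi_c$}
For large $N$ we have $2\lambda+y\ge\lambda/2$, and $y'=-(2\lambda+y)y+O(q+w)$. So $|y|\lesssim\e^{-c\tau}$, for a smaller $c>0$. By \eqref{Q}, $|(\log Q)'|\lesssim\e^{-c\tau}$. Thus $Q(\tau)$ converges to a limit $Q_N\in(0,\infty)$, exponentially fast and uniformly in $N$. It follows that $Q_N\to Q_*:=\bar Q(\infty)>0$. Since $q_k\ell_k=N^\alpha Q(\log(k/N))$, part (a) holds with $\cQ=N^\alpha Q_N$.

Equations \eqref{Q} and \eqref{T} now read
\begin{align*}
Q'&=\e^{-2\lambda\tau}T+K_2Q_N^2\e^{-\alpha\tau}+O\big(\e^{-(\alpha+c)\tau}+\e^{-\mu\tau}\big),\\
T'&=K_1Q_N^2\e^{(1-3\alpha)\tau}\big(1+O(\e^{-c\tau})\big)+O\big(\e^{(2\lambda-\mu)\tau}\big).
\end{align*}
Recall that $\mu>\min(2\lambda,\alpha)$, and let $N$ and $\tau$ tend to infinity jointly. If $\alpha<1/3$, then $T\sim K_1Q_*^2\e^{(1-3\alpha)\tau}/(1-3\alpha)$. If $\alpha=1/3$, then $T\sim K_1Q_*^2\tau$. If $\alpha>1/3$, then $T'$ has an integrable bound that is uniform in $N$, so $T\to T_*:=\bar T(\infty)$. This limit is positive by \eqref{Tpos}. Integrating $Q'$ over $[\tau,\infty)$ gives
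\[
Q_N-Q(\tau)\sim\begin{cases}
\alpha^{-1}\big(K_2+\frac{K_1}{1-3\alpha}\big)Q_*^2\,\e^{-\alpha\tau},&\alpha<1/3,\\[2pt]
3K_1Q_*^2\,\tau\e^{-\tau/3},&\alpha=1/3,\\[2pt]
(2\lambda)^{-1}T_*\,\e^{-2\lambda\tau},&\alpha>1/3.
\end{cases}
\]
Choose $N=\lceil(\theta d_n/Q_*)^{1/\alpha}\rceil$ and $\tau=\log(n/N)$. Both tend to infinity, and $\tau\sim\frac12\log n$ if $\alpha=1/3$. The first claim in (b) follows at once. For the second, $\cQ-q_n\tilde\ell_n=N^\alpha(Q_N-Q(\tau))$ converges to
\[
\psi_0(\theta)=\frac1\alpha\Big(K_2+\frac{K_1}{1-3\alpha}\Big)\theta^2,\qquad\psi_0(\theta)=\frac{3K_1}2\theta^2,\qquad\psi_0(\theta)=\frac{T_*}{2\lambda Q_*^\beta}\,\theta^\beta
\]
in the three cases. In the last case we used $\alpha+2\lambda=\alpha\beta$ and $d_n^\beta=n^{2\lambda}$.

\subsubsection*{The case $\pi=\pi_c$}
Now $\lambda=0$ and $w\le(1+\tau)^{-2.4}$. Equations \eqref{Q} and \eqref{T} give
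\[
Q'=T+O\big((q+w)Q\big),\qquad T'=O\big((q+w^2)Q+w|T|\big).
\]
Let $Z=\max\{|T|,Q/(1+\tau)\}$. The derivative of $Q/(1+\tau)$ is $(T-Q/(1+\tau))/(1+\tau)+O((q+w)Z)$, and its first term is non-positive whenever $Q/(1+\tau)\ge|T|$. Hence $Z'\le C(1+\tau)(q+w)Z$ almost everywhere, and $Z\le C$ by Gronwall's inequality. Substituting back,
\[
|T'|\lesssim(1+\tau)^{-2.4},\qquad|(Q-\tau T)'|\lesssim(1+\tau)^{-1.4}.
\]
So $T$ and $Q-\tau T$ converge, uniformly in $N$, to limits $T_N$ and $P_N$, and
\[
Q(\tau)=T_N\tau+P_N+O\big((1+\tau)^{-0.4}\big).
\]
As $N\to\infty$, $T_N$ and $P_N$ converge to the corresponding limits $T_*$ and $P_*$ for $(\bar Q,\bar T)$. By \eqref{Tpos}, $T_*>0$. Since $q_k\ell_k=\sqrt N\,Q(\log(k/N))/\log k$, part (a) holds with $\cQ=T_N\sqrt N$.

Choose $N=\lceil(\theta\log n/T_*)^2\rceil$. Then $\log N=o(\log n)$, which gives the first claim in (b). Finally,
\[
\cQ-q_n\tilde\ell_n=T_N\sqrt N\;\frac{\log N-2\log\log n-P_N/T_N+o(1)}{\log n-2\log\log n}\longrightarrow2\theta\log\theta-\Big(2\log T_*+\frac{P_*}{T_*}\Big)\theta=:\psi_0(\theta).
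\]
This completes the proof.\qed

\section{Positivity and fluctuations of the limiting weights}\label{sec:fluct}
Suppose that $u_k>0$, and that the vertices of a finite set $\cI$ lie in distinct components at time $k$. Let $q^i\ge0$ be $\cF_k$-measurable. Put $Z=\sum_{i\in\cI}q^i\Delta x_i(k)$ and $\bar x_k=\sum_{i\in\cI}x_i(k)$. Consider the event that two edges hit these components, or that one edge hits them and a collision occurs. Its conditional probability is $O(\bar x_k^2/k^2)$, since $s_k\le C$ and $\bar x_k\ge1/2$. Off this event, for $p=1,2$,
\[
(1-\e^{-Z})^p=\sum_{i\in\cI}\sum_j\ind\{D_j=\cC_i(k)\}\big(1-\e^{-q^iJ_j}\big)^p.
\]
By \eqref{Hv}, we obtain
\begin{align}
\E_k\big[1-\e^{-Z}\big]&=\sum_i\frac{x_i(k)}k\,v_k(q^i)+O(\bar x_k^2/k^2),\label{lap1}\\
\E_k\big[(1-\e^{-Z})^2\big]&=\sum_i\frac{x_i(k)}k\big(2v_k(q^i)-v_k(2q^i)\big)+O(\bar x_k^2/k^2).\label{lap2}
\end{align}
By Proposition \ref{prop:weights}(a), $\sum_k\bar x_k^2/k^2<\infty$ almost surely, also at $\pi_c$. Along any characteristic, $v_k(q_{k+1})=v_k(q_k)+O(1/k)$ on $\{u_k>0\}$.

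\subsection{Almost sure positivity of the limit}
\begin{prop}[Positivity]\label{prop:pos}
For every $i$, $\xi_i>0$ almost surely.
\end{prop}

\begin{proof}
Let $Y_k^N=\exp(-q_kx_i(k))$, where $q$ is the characteristic started at $N$. We have
\begin{equation}\label{parts}
q_{k+1}x_i(k+1)-q_kx_i(k)=q_{k+1}\Delta x_i(k)-v_k(q_k)x_i(k)/k.
\end{equation}
So \eqref{lap1} gives $\E_kY_{k+1}^N\le Y_k^N+Cx_i(k)^2/k^2+\ind\{u_k\le0\}$. At time $k$, a retained edge hits $\cC_i(k)$ with conditional probability at least $\pi/(2k)$. Hence $x_i(N)\to\infty$ and $Y_N^N\to0$ almost surely. By Lemma \ref{lem:tools}(a), $\sup_kY_k^N\convp0$. But this supremum equals $1$ if $\xi_i=0$ and $\cQ$ is finite. Proposition \ref{prop:char}(a) now shows that $\pr(\xi_i=0)=0$.
\end{proof}

\subsection{Convergence of the fluctuations}
Put
\[
Y_i(n)=d_n\big(\xi_i-x_i(n)/\tilde\ell_n\big).
\]
The next result includes asymptotic independence from the past, which we will use twice.

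\begin{prop}[Fluctuations of the weights]\label{prop:fluct}
Let $\cI$ and $B$ be as in Theorem \ref{thm:fluct}(a), and write $\xi=(\xi_i)_{i\in\cI}$. Let $W_n$ be $\cF_n$-measurable, with values in a compact metric space. Suppose that $(\xi,W_n)\convd(\xi,W)$ under $\pr(\cdot\mid B)$ along some sequence of $n$. Then, under this measure and along this sequence,
\[
\big(\xi,W_n,(Y_i(n))_{i\in\cI}\big)\convd\big(\xi,W,(L_i^0(\xi_i))_{i\in\cI}\big).
\]
Here the $L_i^0$ are independent L\'evy processes with $\E\,\e^{-\theta L_i^0(t)}=\e^{t\psi_0(\theta)}$, independent of $(\xi,W)$.
\end{prop}

\begin{proof}
Fix $\theta_i>0$ for $i\in\cI$. Let $q^i$ be the characteristic started at $N(n,\theta_i)$, with limit $\cQ^i$. Put $Z_k=\sum_iq_{k+1}^i\Delta x_i(k)$, and let
\[
\Lambda_n=\prod_{k\ge n}\frac{\e^{-Z_k}}{\E_k\e^{-Z_k}}.
\]
The partial products form a positive martingale of mean one, so $\Lambda_n$ exists and $\E\Lambda_n\le1$. On $B$, apart from an event of probability $o(1)$, we have $u_k>0$ and $m\bar x_k\le k/2$ for all $k\ge n$. In that case $\E_k\e^{-Z_k}\ge1/2$.

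\emph{Step 1: the value of the product.} By \eqref{lap1} and \eqref{parts}, the logarithm of the product telescopes. On $B$,
\[
\log\Lambda_n=-\sum_i\big(\cQ^i\xi_i-q_n^ix_i(n)\big)+\op(1).
\]
The $i$th summand equals $(\cQ^i/d_n)Y_i(n)+(\cQ^i-q_n^i\tilde\ell_n)x_i(n)/\tilde\ell_n$. Since $\tilde\ell_n\sim\ell_n$, Proposition \ref{prop:char}(b) gives
\begin{equation}\label{value}
\log\Lambda_n=-\sum_i\big[(\theta_i+\op(1))Y_i(n)+\xi_i\psi_0(\theta_i)\big]+\op(1)\qquad\text{on }B.
\end{equation}
Apply this to a single vertex and use $\E\Lambda_n\le1$. It shows that the negative part of each $Y_i(n)$ is tight.

\emph{Step 2: the second moment.} Let $R_k=\E_k\e^{-2Z_k}/(\E_k\e^{-Z_k})^2\ge1$. We claim that, for a constant $C'$ depending on the $\theta_i$,
\begin{equation}\label{second}
\sum_{k\ge n}\log R_k\le C'\sum_i\xi_i+\op(1)\qquad\text{on }B.
\end{equation}
If $\E_k\e^{-Z_k}\ge1/2$, then $\log R_k\le4\E_k(1-\e^{-Z_k})^2$. This bound increases if we replace $q_{k+1}^i$ by $q_k^i$. By \eqref{lap2}, it is enough to treat each $i$ separately. Write $q=q^i$, $\cQ=\cQ^i$ and $\theta=\theta_i$. Let $\hat q$ be the characteristic started at $N(n,3\theta)$, with limit $\hat\cQ$. With probability tending to one, $\hat q_k\ge2q_k$ for all $k\ge n$. Since $v_k(q)/q$ decreases in $q$, we then have
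\begin{align*}
\sum_{k\ge n}\frac{x_i(k)}k\big(2v_k(q_k)-v_k(2q_k)\big)
&\le2\sup_{k\ge n}\big(q_kx_i(k)\big)\sum_{k\ge n}\frac1k\Big(\frac{v_k(q_k)}{q_k}-\frac{v_k(\hat q_k)}{\hat q_k}\Big)\\
&=2\sup_{k\ge n}\big(q_kx_i(k)\big)\Big[\log\frac{\hat\cQ}{\hat q_n\tilde\ell_n}-\log\frac{\cQ}{q_n\tilde\ell_n}+O(1/n)\Big].
\end{align*}
By Proposition \ref{prop:char}(b), the supremum is $d_n(\theta\xi_i+\op(1))$, and the bracket is
\[
\frac1{d_n}\Big(\frac{\psi_0(3\theta)}{3\theta}-\frac{\psi_0(\theta)}\theta+\op(1)\Big).
\]
This proves \eqref{second}.

\emph{Step 3: identification of the limit.} Every subsequence has a further one along which the triple in the statement converges in law under $\pr(\cdot\mid B)$, with a limit $(\xi,W,Y)$ such that $Y\in(-\infty,\infty]^\cI$. Let $\varphi\ge0$ be a continuous function of $(\xi,W)$ which vanishes when $\sum_i\xi_i>K$. Choose $B_n\in\cF_n$ with $\pr(B_n\triangle B)\to0$, and put
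\[
\varphi_n=\varphi\big((x_i(n)/\ell_n)_{i\in\cI},W_n\big)\ind_{B_n}.
\]
Let $\Lambda_n^*$ be the product defining $\Lambda_n$, restricted to those $k$ for which $R_n\cdots R_k\le\e^{C'K+1}$. This restriction is predictable. The squared partial product divided by the product of the corresponding $R_k$ is a martingale. Hence $\E_n(\Lambda_n^*)^2\le\e^{C'K+1}$ and $\E_n\Lambda_n^*=1$. In particular, $\E[\varphi_n\Lambda_n^*]=\E\varphi_n$. By \eqref{second}, $\pr(\varphi_n\ne0,\Lambda_n^*\ne\Lambda_n)\to0$. So \eqref{value} and uniform integrability give, for the limit law,
\[
\E\Big[\varphi(\xi,W)\,\e^{-\sum_i(\theta_iY_i+\xi_i\psi_0(\theta_i))}\Big]=\E\,\varphi(\xi,W).
\]
Replacing $\varphi$ by $\varphi\exp(\sum_i\xi_i\psi_0(\theta_i))$, we obtain
\[
\E\Big[\varphi(\xi,W)\,\e^{-\sum_i\theta_iY_i}\Big]=\E\Big[\varphi(\xi,W)\,\e^{\sum_i\xi_i\psi_0(\theta_i)}\Big]
\]
for all $\theta_i>0$. Letting all $\theta_i\downarrow0$ shows that $Y$ is finite, because $\psi_0(0+)=0$. A finite measure on $\mathbb R^\cI$ is determined by its Laplace transform on an open set on which that transform is finite. This identifies the law of $(\xi,W,Y)$.
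\end{proof}

\subsection{Absence of ties}
\begin{prop}[Distinct clusters have distinct limits]\label{prop:ties}
Almost surely, $\xi_i\ne\xi_j$ whenever $i$ and $j$ lie in distinct clusters.
\end{prop}

\begin{proof}
Let $B$ be the event that $i$ and $j$ lie in distinct clusters and $\xi_i=\xi_j$. Suppose that $\pr(B)>0$. On $B$,
\[
Y_i(n)-Y_j(n)=W_n:=d_n\big(x_j(n)-x_i(n)\big)/\tilde\ell_n.
\]
View $W_n$ as an element of $[-\infty,\infty]$, and apply Proposition \ref{prop:fluct} along a subsequence. It gives $L_i^0(\xi_i)-L_j^0(\xi_j)=W$ almost surely. But $\xi_i>0$, so the left side has a density given $(\xi,W)$. This is a contradiction.
\end{proof}

\section{From weights to sizes and asymptotics of the maximal components}\label{sec:sizes}
Define
\[
\rho=\frac{m\pi(1-\pi)(1-\gamma)}{\alpha(1-\alpha)},\qquad e(\cC)=|\cC|-\rho\,x(\cC),\qquad e_i(n)=e(\cC_i(n)).
\]
For uniform attachment, $\rho=1$ and $e\equiv0$, so the next proposition is needed only when $\gamma>0$.

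\begin{prop}[Sizes are proportional to weights]\label{prop:sizes}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every $i$, $e_i(n)/\ell_n\to0$ almost surely.
\item If $\alpha\ge1/3$, then $d_ne_i(n)/\ell_n\convp0$.
\item If $\alpha<1/3$, there is a constant $\tilde\sigma\ge0$ such that, for $\cI$ and $B$ as in Theorem \ref{thm:fluct}(a),
\[
\big(\xi_i,n^{-\alpha/2}e_i(n)\big)_{i\in\cI}\convd\big(\xi_i,\tilde\sigma\sqrt{\xi_i}\,\mathcal N_i\big)_{i\in\cI}\qquad\text{under }\pr(\cdot\mid B).
\]
Here the $\mathcal N_i$ are independent standard normal variables, independent of $\xi$.
\end{enumerate}
\end{prop}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:first} subject to Proposition \ref{prop:sizes}]
Part (a) holds with $\zeta_i=\rho\xi_i$, by Propositions \ref{prop:weights}(a), \ref{prop:pos}, \ref{prop:ties} and \ref{prop:sizes}(a). All $\zeta_i$ are positive and $\zeta_N\convp0$, so there are infinitely many clusters. A cluster disjoint from $[N]$ has limit at most $2\delta_N$, and $\delta_N\to0$ by Proposition \ref{prop:weights}(c). Hence the clusters can be listed as claimed.

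Given $k$, choose $N$ with $2\delta_N<\zeta_{v_k}$. Then $v_1,\dots,v_k\in[N]$. For large $n$, two vertices of $[N]$ lie in the same component of $G_n^\pi$ if and only if they lie in the same cluster. The sizes of these finitely many components, divided by $\ell_n$, converge to distinct limits. All other components have size at most $2\delta_N\ell_n$. So $\cC_{(k)}(n)=\cC_{v_k}(n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct} subject to Proposition \ref{prop:sizes}]
We have
\[
d_n\big(\zeta_i-|\cC_i(n)|/\tilde\ell_n\big)=\rho Y_i(n)-d_ne_i(n)/\tilde\ell_n.
\]
If $\alpha\ge1/3$, the last term tends to zero in probability, and Proposition \ref{prop:fluct} gives part (a) with $\psi(\theta)=\psi_0(\rho\theta)/\rho$. This has the form required in \eqref{table}; at $\pi_c$, the coefficient of $\theta\log\theta$ is still $2$. If $\alpha<1/3$, apply Proposition \ref{prop:fluct} with $W_n=(n^{-\alpha/2}e_i(n))_{i\in\cI}\in[-\infty,\infty]^\cI$. This gives part (a) with $\psi(\theta)=(\psi_0(\rho\theta)+\tilde\sigma^2\theta^2/2)/\rho$.

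For part (b), apply part (a) on each of the countably many events $\{v_1=i_1,\dots,v_k=i_k\}$ of positive probability, and use Theorem \ref{thm:first}(b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:sizes}}
Note that $|e(\cC)|\lesssim x(\cC)$. Put $E_j=e(D_j)$, $\bar e_n=\E_nE_1$ and $V_n=\E_nE_1^2$. Without a collision, the value of $e$ on the component hit by edge $j$ changes by
\[
\tilde J_j=-\rho\eta+I_j\Big(1-\rho(1-\gamma)+\sum_{l\ne j}I_l(E_l-\rho\eta)\Big).
\]
Let
\[
\Xi_n=m\E_n\tilde J_1=m\pi-\rho\kappa+b\bar e_n=m\pi+b\E_n|D_1|-\rho A_n.
\]
We extend $\Sigma_n$ and $\cD$ to functions of the weight $x$ and the size $z$. In $\cD$, the merged component has size $1+\sum_jI_j|D_j|$, and the other sizes do not change.

\emph{Step 1: the drift.} Direct expansion gives $\E_n\cD(xz)=1-\gamma+m\pi(s_n+\eta)+A_n\E_n|D_1|$. The bound \eqref{Gamma} also holds for $h=xz$, because $z\le2x$. Using \eqref{ricc} and the identity $m\pi(1-\kappa)+b(1-\gamma+m\pi\eta)=m\pi(1-\pi)(1-\gamma)$, we find
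\[
\Delta\Xi_n=\frac{(A_n-1)\Xi_n+m\pi(1-\pi)(1-\gamma)-\rho\alpha(1-\alpha)}{n+1}+\eps_n=\frac{(A_n-1)\Xi_n}{n+1}+\eps_n,
\]
with $\eps_n$ admissible. Since $1-A_n\to1-\alpha\ge1/2$, Lemma \ref{lem:tools}(b),(c) give
\begin{equation}\label{Xi}
\Xi_n=O(1/\omega_n)\qquad\text{almost surely}.
\end{equation}
In particular, $\bar e_n$ converges to a constant.

\emph{Step 2: the variance.} The difference $\cD(xe^2)-\sum_j(E_j^2J_j+2X_jE_j\tilde J_j)$ is a polynomial of degree at most one in each pair $(X_j,E_j)$. Its conditional mean is therefore a fixed polynomial $P(s_n,\bar e_n)$. By \eqref{coll} and \eqref{coll2} with $p=3$,
\begin{equation}\label{V}
(n+1)\E_n\Delta V_n=(A_n-1)V_n+P(s_n,\bar e_n)+O\big((|\Xi_n|+S_n^{2/3})M_2\big).
\end{equation}
Suppose that $\alpha\le1/3$. By \eqref{Xi} and Proposition \ref{prop:weights}(b), the error term tends to zero. Moreover, $|\Delta\Sigma_n[xe^2]|\lesssim\sum_{j\ne l}X_j^2X_l$. So the conditional variance of $\Delta V_n$ is $O(M_4M_2/n^2)$, which is summable. By Lemma \ref{lem:tools}(c), $V_n$ converges almost surely to a constant. Hence so does $m\E_n\tilde J_1^2$, and we call its limit $\alpha\tilde\sigma^2$.

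If $\alpha>1/3$, the error term in \eqref{V} is almost surely $O(n^{5\alpha-2})$ for $\pi<\pi_c$, and $O(\sqrt n(\log n)^{-5})$ for $\pi=\pi_c$. Apply Lemma \ref{lem:tools}(a) to $V_n$ divided by the sequences below. It gives, almost surely,
\begin{equation}\label{Vbound}
V_n=O\big(n^{(5\alpha-2)_++\epsilon}\big)\quad\text{if }\pi<\pi_c,\qquad V_n=O\big(\sqrt n(\log n)^{-3.9}\big)\quad\text{if }\pi=\pi_c.
\end{equation}

\emph{Step 3: a fixed component.} Put $\Theta_k^i=\sum_j\ind\{D_j=\cC_i(k)\}\tilde J_j$. Then $\Delta e_i(k)=\Theta_k^i$, unless $\cC_i(k)$ is hit and a collision occurs. On $\{u_k>0\}$, this exception has conditional probability $O(x_i(k)^2/k^2)$, so it occurs only finitely often. Since $\E_k\Theta_k^i=x_i(k)\Xi_k/k$, almost surely,
\[
e_i(n)=O(1)+\sum_{i\le k<n}\frac{x_i(k)\Xi_k}k+\mathcal M_n^i,\qquad\mathcal M_n^i=\sum_{i\le k<n}\big(\Theta_k^i-\E_k\Theta_k^i\big).
\]
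For $\alpha<1/2$, we will use the inequality
\begin{equation}\label{ineq}
3\alpha-1<\alpha/\beta,
\end{equation}
which is equivalent to $(1-2\alpha)^2>0$. By \eqref{Xi} and the choice of $\omega_n$, the middle term is $O(1)$ if $\alpha\le1/3$, is $O(n^{3\alpha-1})$ if $1/3<\alpha<1/2$, and is $O(\ell_n(\log n)^{-2.4})$ at $\pi_c$. In every case it is $o(\ell_n/d_n)$. It remains to treat the martingale $\mathcal M^i$, for which
\[
\Delta\langle\mathcal M^i\rangle_k\lesssim x_i(k)(1+V_k)/k.
\]

We have $1+V_k\lesssim M_2$, and $\sum_kM_2/(k\ell_k)<\infty$ by Proposition \ref{prop:weights}(b). The strong law for martingales gives $\mathcal M_n^i=o(\ell_n)$, which proves (a).

For (b), it suffices to show that $\langle\mathcal M^i\rangle_n=o(\ell_n^2/d_n^2)$ almost surely, by stopping and Chebyshev's inequality. If $\alpha=1/3$, the bracket is $O(n^{1/3})$, while $\ell_n^2/d_n^2=n^{1/3}\log n$. If $1/3<\alpha<1/2$, it is $O(n^{\max(\alpha,6\alpha-2)+\epsilon})$ by \eqref{Vbound}. This is $o(n^{2\alpha/\beta})$ for small $\epsilon$, by \eqref{ineq} and because $\beta<2$. At $\pi_c$, it is $O(n(\log n)^{-4.9})$, while $\ell_n^2/d_n^2=n(\log n)^{-4}$.

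Finally, let $\alpha<1/3$. For $i,i'\in\cI$, almost surely,
\[
\E_k\big[\Theta_k^i\Theta_k^{i'}\big]=\ind\{\cC_i(k)=\cC_{i'}(k)\}\frac{x_i(k)}k\,m\E_k\tilde J_1^2+O(k^{4\alpha-2}).
\]
The error comes from pairs of distinct edges, and its sum up to $n$ is $o(n^\alpha)$. The products of the conditional means are summable. Hence $n^{-\alpha}\langle\mathcal M^i,\mathcal M^{i'}\rangle_n$ converges almost surely, to $\tilde\sigma^2\xi_i$ if $i$ and $i'$ lie in the same cluster and to zero otherwise. Choose $p>2$ with $(p+1)\alpha<1$. By Proposition \ref{prop:weights}(b),
\[
\sum_{i\le k<n}\E_k|\Theta_k^i|^p\lesssim\sum_{i\le k<n}\frac{x_i(k)M_p}k=O(n^{\alpha+\epsilon})=o(n^{p\alpha/2})
\]
for small $\epsilon$. So the conditional Lindeberg condition holds. By \cite[Corollary 3.1]{HH}, a square-integrable martingale array with nested filtrations which satisfies this condition, and whose conditional variance converges in probability, converges stably to a centred normal variable with the limiting random variance. Applying this to linear combinations of the $n^{-\alpha/2}\mathcal M^i$ proves (c).\qed

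\end{document}
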